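\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Counting the Vertices of Birkhoff Polytopes of Fixed Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
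A $d$-dimensional array of order $n$ is polystochastic if its entries are nonnegative and each of its lines sums to one. These arrays form a polytope $\Omega_n^d$ of dimension $D=(n-1)^d$. For fixed $n$ and growing $d$, even the double logarithm of its number of vertices was not known asymptotically.

We show that for every fixed $n\ge3$ the number of vertices is
$D^{\Theta(D)}=\exp\big(\Theta(d(n-1)^d)\big)$.
Thus, up to a constant factor in the exponent, $\Omega_n^d$ has as many vertices as the Upper Bound Theorem allows. The same holds for no-signalling polytopes with many parties.
\end{abstract}

\section{Introduction}

By Birkhoff's theorem \cite{Bir}, the polytope of $n\times n$ doubly stochastic matrices has exactly $n!$ vertices, namely the permutation matrices. The same polytope can be defined for arrays with more indices. A real array on $[n]^d$ is {\em polystochastic} if it is nonnegative and all its line sums equal one. Such arrays form the {\em Birkhoff polytope} $\Omega_n^d$, which has dimension $D=(n-1)^d$ and, for $n\ge 3$, has $n^d$ facets. Its $0/1$ points are the Latin hypercubes. All of them are vertices, but for $n,d\ge3$ there are other vertices too, and the problem of finding them goes back to Jurkat and Ryser \cite{JR}. Let $V(n,d)$ be the number of vertices of $\Omega_n^d$.

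This number has been studied in two regimes. For fixed $d$ and large $n$, Keevash's count of Latin hypercubes \cite{Kee} already gives $\log V(n,d)$ up to a constant factor. In the tristochastic case $d=3$, Linial and Luria \cite{LL} showed that Latin squares are a negligible minority among the vertices, and Linial, Luria and Trakhtman \cite{LLT} proved that
$n^{(2-o(1))n^2}\le V(n,3)\le n^{(3+o(1))n^2}$.

For fixed $n$ and large $d$ the gap is far wider. Potapov and Taranenko \cite{PT} collected the known bounds and posed the problem of finding the asymptotics. McMullen's Upper Bound Theorem \cite{McM} gives
\begin{equation}\label{eq:ubt}
\log V(n,d)\le\Big(\frac12\log\frac{n}{n-1}+o(1)\Big)\cdot d(n-1)^d .
\end{equation}
In the other direction, the main result of \cite{PT} is that $\log V(3,d)\ge c\cdot 2^{\beta d}$ with $\beta\approx0.047$. For $n\ge4$ the lower bounds listed there come from Latin hypercubes, see \cite{PK}. They are of order $(n/2)^d$ for even $n$, and smaller for odd $n$.

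We determine the order of magnitude of $\log V(n,d)$ in this regime. For every fixed $n\ge3$,
$$\log V(n,d)=\Theta\big(d(n-1)^d\big).$$
So the number of vertices is superexponential in the dimension $D$. This is beyond the reach of the general lower bounds of \cite{FLM,Bar}, which are at most exponential in the dimension. It also cannot come from half-integral vertices, as used in \cite{LL,LLT}, since there are at most $3^D$ of those. The proof applies to no-signalling polytopes as well, and shows that there are $\exp(\Theta(N3^N))$ tight Bell inequalities for $N$ parties with two binary observables each. In the last section we improve the constant in \eqref{eq:ubt} for $3\le n\le 6$.

\subsection{Definitions and notations}

\begin{itemize}
\item An {\em array} is a real function on a product of finite sets, whose elements are called {\em cells}. A {\em line} is obtained by fixing all coordinates but one. We write $(X\otimes Y)(x,y)=X(x)Y(y)$, and $\one$ is the all-ones array. Logarithms are natural.
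\item A {\em cone} is a finitely generated convex cone that is pointed, i.e., has no nonzero linear subspace. A cone $\cC$ has $\ex(\cC)$ extreme rays and $f(\cC)$ faces. Its dual $\cC^*$ consists of the functionals on $\spn\cC$ that are nonnegative on $\cC$.
\item $\cC\otimes\cD$ is the cone generated by all $u\otimes v$ with $u\in\cC$, $v\in\cD$. Its dimension is $\dim\cC\cdot\dim\cD$.
\item For a face $F$ of $\cC$, the cone $\cC/F$ is the image of $\cC$ modulo $\spn F$. A {\em minor} of $\cC$ is a cone linearly isomorphic to $F/F'$, where $F'\subseteq F$ are faces of $\cC$.
\end{itemize}

Most of our work takes place in cones of arrays whose lines are circulations.

\begin{definition}
A loopless directed multigraph $\Gamma$ is {\em admissible} if each vertex has equal in-degree and out-degree, and $\Gamma$ has a directed Hamiltonian cycle $C$, every arc of which has a parallel arc outside $C$.
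\end{definition}

The arc set of $\Gamma$ is called $A$. We fix two consecutive arcs $b,b'$ of $C$, and arcs $e,e'\notin C$ parallel to $b$, resp.\ $b'$. A {\em circulation} is a real function on $A$ with equal inflow and outflow at every vertex. Examples are $\one$, the indicator $c_b$ of $C$, and the indicator $c_e$ of the cycle $C-b+e$. Let
$$B=(A\setminus C)\cup\{b\},\qquad a=|B|.$$
Since $A\setminus B$ is a spanning tree, every function on $B$ extends to a unique circulation.

\begin{definition}
Let $E_k$ be the space of arrays on $A^k$ all of whose lines are circulations, and let $K_k$ be the cone of nonnegative arrays in $E_k$. A set $Z\subseteq A^k$ is {\em closed} if it is exactly the zero set of some member of $K_k$, called a {\em witness} of $Z$. It is {\em independent} if every function on $Z$ extends to a member of $E_k$.
\end{definition}

Thus $E_0=\R$ and $E_k=E_1^{\otimes k}$. Every function on $B^k$ has a unique extension in $E_k$, and $K_k$ has dimension $a^k$ because $\one\in K_k$. The closed sets $Z$ correspond bijectively to the faces $\{Y\in K_k: Y|_Z=0\}$. The dual $K_k^*$ is generated by the evaluations at cells, so $K_{k+l}^*=K_k^*\otimes K_l^*$.

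We use the following textbook facts about cones.

\begin{prop}\label{prop:standard}
Let $\cC$ be a cone.
\begin{itemize}
\item If $\pi$ is linear and $\pi\cC$ is pointed, then $\ex(\pi\cC)\le\ex(\cC)$, and $\cC\cap\ker\pi$ is a face of $\cC$.
\item The faces of $\cC/F$ correspond to the faces of $\cC$ that contain $F$. A minor of $\cC$ has at most $\ex(\cC)$ extreme rays.
\item $f(\cC^*)=f(\cC)$, and the dual of a minor of $\cC$ is a minor of $\cC^*$.
\end{itemize}
\end{prop}

\section{The construction}

We aim to show that $\log\ex(K_N)\ge c\cdot Na^N$ for every admissible $\Gamma$, where $c>0$ depends only on $\Gamma$. To single out an extreme ray we can only require certain entries to vanish, so we begin with a supply of closed sets.

\begin{lemma}\label{lem:closed}
\begin{enumerate}[(a)]
\item The sets $\emptyset$ and $A^k$ are closed, and so is a product of closed sets. A set $Z\subseteq A$ is closed whenever $\Gamma-Z$ has a directed Hamiltonian cycle.
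\item If $Z$ is closed, then every $Y\in E_k$ that vanishes on $Z$ is a difference of two members of $K_k$ that vanish on $Z$.
\item Every subset of a closed independent set is closed.
\item If $Z_x\subseteq A^l$ is closed for every $x\in B^k$, then $\bigcup_{x\in B^k}\{x\}\times Z_x$ is a union of two closed sets. In particular (take $l=0$), so is every subset of $B^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first two sets have witnesses $\one$ and $0$. If $P,P'$ witness $Z,Z'$, then $P\otimes\one+\one\otimes P'$ witnesses $Z\times Z'$. If $\Gamma-Z$ is Hamiltonian, then each of its arcs lies on one of its directed cycles, and the sum of these cycles witnesses $Z$.

(b) Write $Y=(Y+\lambda P)-\lambda P$, where $P$ witnesses $Z$ and $\lambda$ is large.

(c) Given $Z'\subseteq Z$, take $Y\in E_k$ that equals $0$ on $Z'$ and $1$ on $Z\setminus Z'$, and add a large multiple of a witness of $Z$.

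(d) Split $B^k=I_0\cup I_1$ according to the parity of the number of coordinates equal to $b$. By (a), $\{b\}$ has a witness $r$. For $S\subseteq[k]$, let $P_S$ be the tensor product with $c_b$ in the positions of $S$ and $r$ elsewhere. Then $P_S(x)>0$ iff
$$\{i:x_i=b\}\subseteq S\subseteq\{i:x_i\in C\}.$$
If $x\in B^k$, only $S=\{i:x_i=b\}$ satisfies this. If $x\notin B^k$, sets of both parities do. So the sum $W_\epsilon$ of all $P_S$ with $|S|\not\equiv\epsilon \pmod 2$ witnesses $I_\epsilon$.

Since $I_\epsilon$ is independent, (c) provides a witness $W^x$ of $I_\epsilon\setminus\{x\}$ for every $x\in I_\epsilon$. If $Q_x$ witnesses $Z_x$, then
$W_\epsilon\otimes\one+\sum_{x\in I_\epsilon}W^x\otimes Q_x$
witnesses $\bigcup_{x\in I_\epsilon}\{x\}\times Z_x$.
\end{proof}

\subsection{Work plan}

There are five stages.
\begin{enumerate}
\item We show that $\Omega_n^d$ has at least as many vertices as a suitable $K_N$ has extreme rays, where $\dim K_N$ is a constant fraction of $D$.
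\item We show that any fixed system of linear equations between members of $K_k$ can be imposed at the cost of a bounded number of extra coordinates. In particular, every rational cone is a minor of some $K_j$. This is in the spirit of De Loera and Onn's universality theorem for transportation polytopes \cite{DO}.
\item We design one rational cone $\cS$ such that $\log f(\cS^{\otimes k})\ge c\cdot k\dim\cS^{\otimes k}$. This is the main step. We find a chain of faces of $\cS^{\otimes k}$ along which a constant fraction of the dimension is taken up by cones over polygons with exponentially many sides. Each polygon uses three dimensions and contributes order $k$ to $\log f$.
\item By stage $2$, $\cS$ is a minor of some $K_j^*$. We deduce that $\log f(K_l)\ge c\cdot l a^l$.
\item A cone with many faces may still have few extreme rays, as the orthant shows. In the last stage we construct extreme rays of $K_{k+l+O(1)}$, each of which records a list of $a^k$ faces of $K_l$.
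\end{enumerate}

\subsection{Stage 1 - Passing to circulations}

\begin{prop}\label{prop:reduction}
For every $n\ge3$ there are an admissible $\Gamma$ and $\delta\in\{1,2\}$ such that $a=(n-1)^\delta$, and $V(n,d)\ge\ex(K_N)$ whenever $d\ge\delta(N+1)$.
\end{prop}

\begin{proof}
Identify $[n]$ with $\Z_n$. Every $W\in\Omega_n^d$ is a layer of the array $W(x_1+x_{d+1},x_2,\dots,x_d)$ in $\Omega_n^{d+1}$. So $\Omega_n^d$ is a projection of $\Omega_n^{d+1}$, and we may assume that $d=\delta(N+1)$.

We choose an array $\sigma$ on $[n]^\delta$ with entries $0,\pm1$ and zero line sums. Its support $A$ serves as the arc set of $\Gamma$.
\begin{itemize}
\item For even $n$, let $\delta=1$ and let $\sigma$ have $n/2$ entries of each sign. The graph $\Gamma$ has two vertices. Cells of sign $+1$ are arcs in one direction, and cells of sign $-1$ are arcs in the other.
\item For odd $n$, let $\delta=2$ and let $\Gamma$ have vertex set $\Z_n$. Whenever $j-i\in\{1,\dots,\frac{n-1}2\}$, put $\sigma(i,j)=1$ and $\sigma(j,i)=-1$, and view both cells as arcs from $i$ to $j$. On the diagonal, $\sigma=0$.
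\end{itemize}
In both cases $\Gamma$ is admissible, and we can choose $C,b,b'$ with $\sigma(b)=1$ and $\sigma(b')=-1$.

The map $Y\mapsto(\sigma Y)|_A$, with entrywise multiplication, is an isomorphism from the arrays on $[n]^\delta$ with zero line sums onto $E_1$. For even $n$ this is immediate. For odd $n$, off-diagonal values extend to a matrix with zero line sums iff $\sum_{j\ne i}(Y(i,j)-Y(j,i))=0$ for all $i$, and then the extension is unique. This sum is the net outflow of $\sigma Y$ at $i$. In particular, $a=(n-1)^\delta$.

Write $\sigma$ also for its tensor powers. The same formula now identifies the arrays on $[n]^d$ with zero line sums with $E_{N+1}$. The array $W_0=(\one-\sigma)/n$ lies in $\Omega_n^d$ and vanishes exactly on the cells of sign $+1$. For $W\in\Omega_n^d$, let $y_W\in E_{N+1}$ correspond to $W-W_0$. On cells of sign $+1$ we have $y_W=W\ge0$.

We use the last coordinate to deal with the other sign. For $y\in E_1$, let $\beta_\pm(y)$ be the net flow into the head of $b$ along the arcs of $A\setminus C$ of sign $\pm1$. By conservation of flow we may define
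$$\varphi(y):=y(b)+\beta_+(y)=y(b')-\beta_-(y).$$
Let $G$ be the face of $\Omega_n^d$ on which $W$ vanishes at all cells of sign $+1$ in $A^N\times(A\setminus C)$. Define an affine map $\Phi:G\to E_N$ by $\Phi(W)(x)=\varphi(y_W(x,\cdot))$. If $\sigma(x)=1$, the first expression for $\varphi$ gives $\Phi(W)(x)=W(x,b)$. If $\sigma(x)=-1$, the second gives $\Phi(W)(x)=W(x,b')$. Hence $\Phi(G)\subseteq K_N$.

Conversely, let $Y\in K_N$ and let $\varepsilon>0$ be small. The array $W$ with $y_W=\varepsilon Y\otimes c_b$ is nonnegative on the zero set of $W_0$ and positive elsewhere. It lies in $G$, and $\Phi(W)=\varepsilon Y$. So the images of the vertices of $G$ generate $K_N$, and there are at least $\ex(K_N)$ such vertices.
\end{proof}

From here on $\Gamma$ is an arbitrary fixed admissible graph.

\subsection{Stage 2 - Imposing linear equations}

For an integer matrix $M$ with $\nu$ columns, let
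$$L_k(M)=\Big\{(Y_1,\dots,Y_\nu)\in K_k^\nu\ :\ \sum_\alpha M_{i\alpha}Y_\alpha=0\text{ for all }i\Big\}.$$

\begin{prop}\label{prop:universal}
For every integer matrix $M$ there is $j\ge1$ such that $L_k(M)$ is a minor of $K_{k+j}$ for all $k\ge0$.
\end{prop}

\begin{proof}
Adding a copy of an unknown, tied to it by an equation, does not change the cone up to isomorphism. So we may assume that each equation equates two sums of distinct unknowns. Next introduce copies $Y_{\nu+\alpha}=Y_\alpha$ and use them on all right-hand sides. The whole system now reads
\begin{equation}\label{eq:system}
\sum_{\alpha\in T,\ \alpha\le\nu}Y_\alpha=\sum_{\alpha\in T,\ \alpha>\nu}Y_\alpha\qquad(T\in\mathcal T)
\end{equation}
for some family $\mathcal T$ of subsets of $[2\nu]$. We take $j=2\nu+1$.

A circulation $y$ supported on $C\cup\{e\}$ equals $y(b)c_b+y(e)c_e$. Therefore an array $U\in K_{k+2\nu}$ supported on $A^k\times(C\cup\{e\})^{2\nu}$ equals
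$$\sum_{x\in\{b,e\}^{2\nu}}U(\cdot,x)\otimes c_{x_1}\otimes\dots\otimes c_{x_{2\nu}}.$$
Let $u_\alpha$ be the product with $c_b$ in position $\alpha$ and $c_e$ elsewhere. By requiring the unwanted $U(\cdot,x)$ to vanish, we see that
$$G=\Big\{\sum_{\alpha\le\nu}Y_\alpha\otimes u_\alpha: Y_\alpha\in K_k\Big\},\qquad
G'=\Big\{\sum_{\alpha>\nu}Y_\alpha\otimes u_\alpha: Y_\alpha\in K_k\Big\}$$
are faces of $K_{k+2\nu}$, on which the $Y_\alpha$ are linear functions of the array.

For $T\subseteq[2\nu]$, let $x_T$ be the cell with $b'$ in the positions of $T$ and $e$ elsewhere. Then $u_\alpha(x_T)$ is $1$ if $\alpha\in T$ and $0$ otherwise. The set $\{e,b'\}$ is closed, since it misses the cycle $C-b'+e'$. It is independent, as $c_b$ and $c_e$ show. So $\{e,b'\}^{2\nu}$ is closed and independent, and by Lemma \ref{lem:closed} the set $Z=A^k\times\{x_T:T\in\mathcal T\}$ is closed.

Consider the members of $K_{k+j}$ supported on $A^{k+2\nu}\times(C\cup\{e,e'\})$. By taking the layers whose last coordinate is $b,e,b',e'$, we identify them with the quadruples $(U,P,U',P')$ in $K_{k+2\nu}$ that satisfy
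$$U+P=U'+P'.$$
Let $F$ be the face on which $U\in G$, $U'\in G'$, and $P,P'$ vanish on $Z$. On $F$ the array $U-U'$ vanishes on $Z$, which is precisely \eqref{eq:system}. Conversely, every solution of \eqref{eq:system} in $K_k$ extends to a member of $F$, by Lemma \ref{lem:closed}(b). So reading off $(Y_1,\dots,Y_\nu)$ maps $F$ linearly onto $L_k(M)$.

The kernel of this map on $\spn F$ consists of the quadruples $(0,P,0,P)$ with $P\in E_{k+2\nu}$ vanishing on $Z$. By Lemma \ref{lem:closed}(b) again, this is the span of the face $F'\subseteq F$ on which $U=U'=0$. Hence $F/F'\cong L_k(M)$.
\end{proof}

\subsection{Stage 3 - A cone whose powers have many faces}

\subsubsection{Chains of faces}

Numbers of faces multiply along a chain, much as numbers of vertices do in deformed products \cite{AZ}. The following quantity keeps track of this.

\begin{definition}
The {\em weight} $w(\cC)$ of a cone is the maximum of $\sum_i\log\ex(F_{i-1}/F_i)$ over all chains of faces $\cC=F_0\supsetneq F_1\supsetneq\dots\supsetneq F_r=\{0\}$.
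\end{definition}

\begin{lemma}\label{lem:weight}
Let $\cC,\cD$ be cones.
\begin{enumerate}[(a)]
\item $\log f(\cC)\ge w(\cC)\ge0$.
\item If $\pi$ is linear and $\pi\cC$ is pointed, then
$w(\cC\otimes\cD)\ge w(\pi\cC\otimes\cD)+w\big((\cC\cap\ker\pi)\otimes\cD\big)$.
\item If $\cC'$ is a minor of $\cC$, then
$w(\cC\otimes\cD)\ge w(\cC'\otimes\cD)+(\dim\cC-\dim\cC')\cdot w(\cD)$.
In particular, $w(\cC\otimes\cD)\ge\dim\cC\cdot w(\cD)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to show that $f(\cC)\ge f(F)\cdot\ex(\cC/F)$ for every proper face $F$. Let $G$ be a face of $F$, let $\rho$ be an extreme ray of $\cC/F$, and let $F^+\supset F$ be the face corresponding to $\rho$. Choose a functional $\varphi$ that is nonnegative on $F$ and cuts out $G$, and a functional $\psi$ that is nonnegative on $F^+$ and cuts out $F$. Let $\lambda\in\R$ be least such that $\varphi+\lambda\psi$ is nonnegative on the generators of $F^+$ outside $F$. Then $\varphi+\lambda\psi$ cuts out a face of $F^+$ that meets $F$ in $G$ and whose image in $\cC/F$ is $\rho$. So distinct pairs $(G,\rho)$ give distinct faces.

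(b) First let $\cD$ be a half-line. A chain of faces $G_i$ of $\pi\cC$ pulls back to a chain of faces $F_i$ of $\cC$ that ends in $\cC\cap\ker\pi$. Since $\pi$ maps $F_{i-1}/F_i$ onto $G_{i-1}/G_i$, no term of the sum decreases. Continue with an optimal chain of $\cC\cap\ker\pi$. For general $\cD$, apply this to the map $\pi\otimes\mathrm{id}$. A face is generated by the generators that it contains, so the kernel face is $(\cC\cap\ker\pi)\otimes\cD$.

(c) Write $\cC'\cong F/F'$, and extend $F\supseteq F'$ to a chain in which all other quotients are half-lines. Apply (b) to the successive quotient maps. For the last claim take $\cC'=\{0\}$.
\end{proof}

\subsubsection{Construction of $\cS$}

Let $p(t)=(1,t,t^2)$, and let $\cP\subset\R^3$ be the set of finite nonnegative combinations of the vectors $p(m)$, $m\in\Z$. Every nonzero member of $\cP$ has a positive first coordinate. If a cone inside $\cP$ contains $p(m)$, then $p(m)$ spans one of its extreme rays, as the functional $p(t)\mapsto(t-m)^2$ shows.

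A {\em positive map} in $r$ variables is an $\R^3$-valued polynomial $X(t_1,\dots,t_r)$, of degree at most $2$ in each variable, such that $X(\Z^r)\subseteq\cP$. Nonnegative combinations of positive maps are positive, and if $X$ and $-X$ are both positive, then $X=0$. So the pointedness hypothesis of Lemma \ref{lem:weight}(b) holds whenever $\pi\cC$ consists of positive maps. For instance, it holds when we substitute an integer for a variable.

The polynomials
$$q_m(t)=(t-m)(t-m-1),\qquad m=-1,0,1,2,3,$$
are nonnegative on $\Z$. A {\em plug} on a set of variables is a product with one such factor for each variable. As $q_{-1},q_0,q_1$ are linearly independent, the plugs on $r$ variables span a space of dimension $3^r$.

\begin{definition}
A cone $\cX$ of positive maps in $t_1,\dots,t_r$ is {\em $r$-good} if it contains all the maps
\begin{equation}\label{eq:good}
p(2^{i-1}t_i+m)\cdot Q,
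\end{equation}
where $1\le i\le r$, $m$ is an integer with $0\le m<2^{i-1}$, and $Q$ is a plug on the variables other than $t_i$.
\end{definition}

Let $\cS$ be the cone in ten variables that is generated by the maps \eqref{eq:good} together with the maps $p(m)\cdot Q$, where $m\in\{0,1,2,3\}$ and $Q$ is a plug on all ten variables. It has integer generators, it is $10$-good, and its dimension is $3^{11}$.

The last variable of an $r$-good cone gives access to $2^{r-1}$ points of the parabola. This translates into weight as follows.

\begin{lemma}\label{lem:base}
If $\cX$ is $r$-good and $r\ge1$, then $w(\cX)\ge3^{r-1}(r-1)\log2$.
\end{lemma}

\begin{proof}
Let $M=2^{r-1}$. Call a cone of positive maps in $\rho$ variables {\em rich} if it contains $p(m)\cdot Q$ for all integers $0\le m<M$ and all plugs $Q$ on these variables. The substitution $t_r=0$ maps $\cX$ onto a rich cone with $\rho=r-1$. By Lemma \ref{lem:weight}(b), it suffices to show that a rich cone has weight at least $3^\rho\log M$.

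For $\rho=0$ the cone has at least $M$ extreme rays, and the chain of length one will do. For $\rho>0$ we apply Lemma \ref{lem:weight}(b) three times. First substitute $t_\rho=0$. On the kernel face substitute $t_\rho=1$, and on the new kernel face substitute $t_\rho=2$. All three images are rich, as we see from the plugs whose last factor is $q_1$, $q_{-1}$ and $q_0$, respectively. The claim follows by induction.
\end{proof}

\subsubsection{Attaching a copy of $\cS$}

When we tensor a good cone with $\cS$, we try to feed the output of $\cS$ into the last variable. This succeeds on one ninth of the ambient dimension, where the last variable is replaced by ten new ones. On the remaining eight ninths we lose the last variable, but keep all the others. The number of variables thus performs a random walk with positive drift. The idea of growing a large structure with an unreliable joining operation, whose failures cause only local damage, is familiar from the preparation of cluster states in quantum optics \cite{Nie}.

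\begin{lemma}\label{lem:step}
Let $\cX$ be $r$-good, with $r\ge1$. There are an $(r+9)$-good cone $\cX^+$ and $(r-1)$-good cones $\cX^-_1,\dots,\cX^-_8$ such that for every cone $\cD$,
$$w(\cX\otimes\cS\otimes\cD)\ge w(\cX^+\otimes\cD)+3^{10}\sum_{i=1}^8w(\cX^-_i\otimes\cD).$$
\end{lemma}

\begin{proof}
Call the variables of $\cS$ $s_1,\dots,s_{10}$. For $X=X_0+X_1t_r+X_2t_r^2$, where the $X_i$ do not involve $t_r$, and $Y=(Y_0,Y_1,Y_2)$, define the linear map
$$\pi(X\otimes Y)=X_0Y_0+X_1Y_1+X_2Y_2 .$$
Every listed generator of $\cS$ has the form $Y=p(\ell)Q'$, where $Q'$ is a plug and $\ell$ is either an integer or an affine function of one variable with integer coefficients. For such $Y$,
\begin{equation}\label{eq:compose}
\pi(X\otimes Y)=X(t_1,\dots,t_{r-1},\ell)\cdot Q' .
\end{equation}
So $\cX^+:=\pi(\cX\otimes\cS)$ consists of positive maps in $t_1,\dots,t_{r-1},s_1,\dots,s_{10}$. We check that it is good, with the variables in this order.
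\begin{itemize}
\item For $t_i$ with $i<r$, take $X=p(2^{i-1}t_i+m)\,Q\,q_1(t_r)$ and $Y=p(0)Q'$. The image is $2\,p(2^{i-1}t_i+m)\,QQ'$.
\item The variable $s_i$ is in position $r-1+i$. Take $X=p(2^{r-1}t_r+m)Q$ and $Y=p(2^{i-1}s_i+m')Q'$. The image is
$p(2^{r+i-2}s_i+2^{r-1}m'+m)\,QQ'$,
and $2^{r-1}m'+m$ takes all values from $0$ to $2^{r+i-2}-1$.
\end{itemize}

Next we describe the face $F=(\cX\otimes\cS)\cap\ker\pi$. For $X\ne0$, the map \eqref{eq:compose} vanishes iff $\ell$ is a constant $m\in\{0,1,2,3\}$ and $X$ belongs to
$$\cX_m=\{X\in\cX: X|_{t_r=m}=0\}.$$
Let $\cQ$ be the cone generated by the plugs on $s_1,\dots,s_{10}$. Then
$$F=\sum_{m=0}^3\cX_m\otimes p(m)\otimes\cQ .$$
This sum is direct. Indeed, suppose that $\sum_mR_m\otimes p(m)=0$, where $R_m\in\spn(\cX_m\otimes\cQ)$. Up to scaling, the only linear relation among $p(0),\dots,p(3)$ has coefficients $1,-3,3,-1$. Hence $(R_0,\dots,R_3)=(R,-3R,3R,-R)$ for some $R$. Now $R$ has degree at most $2$ in $t_r$ and vanishes at four values of $t_r$, so $R=0$.

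We apply Lemma \ref{lem:weight}(b) to $\pi$ and to the projections onto the summands, and then Lemma \ref{lem:weight}(c) to $\cQ$. This gives
$$w(\cX\otimes\cS\otimes\cD)\ge w(\cX^+\otimes\cD)+3^{10}\sum_{m=0}^3w(\cX_m\otimes\cD).$$
Finally we split each $\cX_m$ in two by Lemma \ref{lem:weight}(b). First substitute $t_r=m+1$, and on the kernel face substitute $t_r=m-1$. The first image is $(r-1)$-good, because $q_{m-1}$ vanishes at $m$ and is positive at $m+1$. So is the second, because $q_m$ vanishes at $m$ and $m+1$ and is positive at $m-1$. These eight images are the cones $\cX_i^-$.
\end{proof}

\begin{prop}\label{prop:S}
There is an absolute constant $c_0>0$ such that $w(\cS^{\otimes k})\ge c_0\,k\,3^{11k}$ for all $k\ge0$.
\end{prop}

\begin{proof}
The function $\frac19\theta^9+\frac89\theta^{-1}$ equals $1$ at $\theta=1$ and has a positive derivative there. Fix $0<\theta<1$ at which it is at most $1$, and let
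$$h(r,k)=r-1+\frac k9(1-\theta^r).$$
For $r,k\ge1$ we have
\begin{equation}\label{eq:drift}
\frac19h(r+9,k-1)+\frac89h(r-1,k-1)\ \ge\ r-1+\frac19+\frac{k-1}9(1-\theta^r)\ \ge\ h(r,k).
\end{equation}
We claim that every $r$-good cone $\cX$ satisfies
$$w(\cX\otimes\cS^{\otimes k})\ge3^{r-1+11k}\,h(r,k)\log2 .$$
For $r=0$ the right-hand side is negative. For $r\ge1$ and $k=0$ this is Lemma \ref{lem:base}. Otherwise, by Lemma \ref{lem:step} and induction on $k$, the left-hand side is at least
$$3^{r-3+11k}\big(h(r+9,k-1)+8h(r-1,k-1)\big)\log2,$$
and \eqref{eq:drift} proves the claim. Taking $\cX=\cS$, we get for $k\ge1$
$$w(\cS^{\otimes k})\ge3^{11k-2}\,h(10,k-1)\log2\ge\frac{(1-\theta^{10})\log 2}{81}\,k\,3^{11k}.$$
The case $k=0$ is trivial.
\end{proof}

\subsection{Stage 4 - Many faces of $K_l$}

\begin{prop}\label{prop:faces}
There is $c_1>0$ such that $\log f(K_l)\ge c_1\,l\,a^l$ for all large $l$.
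\end{prop}

\begin{proof}
Record a member of $\cS^*$ by its values on the generators of $\cS$. This identifies $\cS^*$ with $L_0(M)$, where the rows of the integer matrix $M$ span the linear relations among these generators. By Propositions \ref{prop:universal} and \ref{prop:standard}, $\cS$ is a minor of $\cC=K_j^*$ for some $j\ge1$.

Let $\alpha=\dim\cC=a^j$ and $\gamma=\dim\cS=3^{11}$. We apply Lemma \ref{lem:weight}(c) to each factor of $\cC^{\otimes k}$ in turn, and then Proposition \ref{prop:S}:
$$w(\cC^{\otimes k})\ge\sum_{i=0}^k\binom ki(\alpha-\gamma)^{k-i}\,w(\cS^{\otimes i})
\ge c_0\sum_{i=0}^k\binom ki(\alpha-\gamma)^{k-i}\,i\gamma^i=\frac{c_0\gamma}{\alpha}\,k\,\alpha^k .$$
With $k=\lfloor l/j\rfloor$ we have $K_l^*=K^*_{l-jk}\otimes\cC^{\otimes k}$. Hence
$$\log f(K_l)=\log f(K_l^*)\ge w(K_l^*)\ge a^{l-jk}\,w(\cC^{\otimes k})\ge\frac{c_0\gamma}{\alpha}\Big\lfloor\frac lj\Big\rfloor a^l,$$
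as needed.
\end{proof}

\subsection{Stage 5 - Turning faces into extreme rays}

In this stage we can work with arrays of arbitrary sign. Let $M$ be an integer matrix with $\nu$ columns. An {\em $M$-system} in $E_N$ has unknowns $X_1,\dots,X_\nu\in E_N$ and one condition for each row $i$ of $M$, namely
$$\sum_\alpha M_{i\alpha}X_\alpha\ \text{ vanishes on }Z_i,$$
where $Z_i\subseteq A^N$ is a closed set of our choice.

\begin{lemma}\label{lem:systems}
For every $M$ there is $j$ such that for all $N$, at most $\ex(K_{N+j})$ distinct one-dimensional spaces occur as solution spaces of $M$-systems in $E_N$.
\end{lemma}

\begin{proof}
Let $L$ be the cone of all tuples $(X_\alpha^\pm,P_i^\pm)$ of members of $K_N$ such that
$$\sum_\alpha M_{i\alpha}(X_\alpha^+-X_\alpha^-)=P_i^+-P_i^-\quad\text{for all }i.$$
By Proposition \ref{prop:universal}, $\ex(L)\le\ex(K_{N+j})$ for some $j$ independent of $N$. Given an $M$-system, consider the face of $L$ on which $P_i^\pm$ vanish on $Z_i$ for all $i$. By Lemma \ref{lem:closed}(b), the map $X_\alpha=X_\alpha^+-X_\alpha^-$ takes this face onto the solution space. If that space is one-dimensional, it is spanned by the image of one extreme ray of the face. The map does not depend on the system, so distinct spaces require distinct extreme rays of $L$.
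\end{proof}

The next two lemmas provide the parts from which our systems are made.

\begin{lemma}\label{lem:constant}
Let $I\subseteq[N]$. The requirement that $Y\in E_N$ be constant along every line in a direction $i\in I$ can be expressed by a system with auxiliary unknowns that are determined by $Y$. The matrix of this system depends only on $\Gamma$.
\end{lemma}

\begin{proof}
For a directed cycle $J$ of $\Gamma$, call a cell $x$ even or odd according to the parity of $|\{i\in I:x_i\in J\}|$. Both $\one_J$ and $\one-\one_J$ are circulations. So the indicators of the even cells and of the odd cells are sums of products of nonnegative circulations, and both sets are closed. For every $J$ we introduce an unknown $Y_J$, and require that $Y_J$ vanish on the odd cells and $Y-Y_J$ on the even cells. These conditions are solvable iff $Y\cdot\one_{\mathrm{even}}\in E_N$, and then $Y_J=Y\cdot\one_{\mathrm{even}}$.

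If $Y$ does not depend on the coordinates in $I$, then $Y\cdot\one_{\mathrm{even}}$ is a tensor product of a member of $E_{|I|}$ and a member of $E_{N-|I|}$, so it lies in $E_N$. Conversely, suppose that the conditions are solvable, and let $y$ be a line of $Y$ in a direction $i\in I$. The corresponding line of $Y_J$ is $y\one_J$ or $y-y\one_J$. In either case $y\one_J$ is a circulation, so $y$ is constant on $J$. This holds for all $J$, including $C$. Every arc lies on a directed cycle that shares an arc with $C$, so $y$ is constant.
\end{proof}

For a closed set $Z\subseteq A^l$, let $E^Z$ be the space of arrays in $E_l$ that vanish on $Z$. Restriction to $B^l$ is injective, so we can fix $Z^\circ\subseteq B^l$ such that restriction to $Z^\circ$ is an isomorphism from $E^Z$ onto $\R^{Z^\circ}$. For a function $g$ on $B^l$, let $X_{Z,g}$ be the member of $E^Z$ that agrees with $g$ on $Z^\circ$. We say that $g$ {\em records} $Z$ if the zero set of $X_{Z,g}$ is exactly $Z$.

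\begin{lemma}\label{lem:record}
If $2^k\ge2|A|^l$, then some $g:B^l\to\{1,\dots,2^k\}$ records at least $f(K_l)/2$ closed sets.
\end{lemma}

\begin{proof}
Choose $g$ uniformly at random, and fix a closed set $Z$. For $z\notin Z$, the linear form $g\mapsto X_{Z,g}(z)$ is not identically zero, because a witness of $Z$ lies in $E^Z$ and is positive at $z$. So it vanishes with probability at most $2^{-k}$. By a union bound over $z$, $g$ records $Z$ with probability at least $\frac12$.
\end{proof}

\begin{prop}\label{prop:rays}
There is $j$, depending only on $\Gamma$, such that whenever $2^k\ge2|A|^l$,
$$\ex(K_{k+l+j})\ge\big(f(K_l)/2\big)^{a^k}.$$
\end{prop}

\begin{proof}
Write the cells of $A^{k+l}$ as $(x,z)$, with $x\in A^k$ and $z\in A^l$. Take $g$ from Lemma \ref{lem:record}. Fix a set $R\subseteq\{b,e\}^k\times B^l$ that has exactly $g(z)$ cells of the form $(\cdot,z)$ for every $z\in B^l$. For each $x\in B^k$, choose a closed set $Z_x\subseteq A^l$ that $g$ records. There are at least $(f(K_l)/2)^{a^k}$ such lists $(Z_x)$.

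With each list we associate the following conditions on $O,U,H,X\in E_{k+l}$.
\begin{enumerate}
\item $O$ is constant along all lines.
\item $U-O$ vanishes on $R$, and $U$ vanishes on $B^{k+l}\setminus R$.
\item $H$ is constant along the lines in the first $k$ directions, and $H-U$ vanishes on $\{b'\}^k\times A^l$.
\item $X$ vanishes on $\bigcup_x\{x\}\times Z_x$, and $X-H$ vanishes on $\bigcup_x\{x\}\times Z_x^\circ$.
\end{enumerate}
By Lemma \ref{lem:closed}, each of the five sets that appear here is a union of two closed sets. Together with Lemma \ref{lem:constant}, this shows that the conditions form an $M$-system, where $M$ depends only on $\Gamma$.

We solve the system. Condition 1 says that $O=\tau\one$ for some $\tau\in\R$. Condition 2 prescribes $U$ on $B^{k+l}$, and so has a unique solution. The restrictions of $c_b$ and $c_e$ to $B$ are the indicators of $b$ and $e$, so for $z\in B^l$,
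$$U(\cdot,z)=\tau\sum_{x:\,(x,z)\in R}c_{x_1}\otimes\dots\otimes c_{x_k}.$$
As $c_b(b')=c_e(b')=1$, we get $U(b',\dots,b',z)=\tau g(z)$. Condition 3 has the unique solution $H=\one\otimes U(b',\dots,b',\cdot)$, so $H(x,z)=\tau g(z)$ for all $x$ and all $z\in B^l$. Condition 4 now says that
$$X(x,\cdot)=\tau X_{Z_x,g}\qquad\text{for every }x\in B^k,$$
and exactly one $X\in E_{k+l}$ satisfies this.

So the solution space is one-dimensional. It determines the list, since $Z_x$ is the zero set of $X(x,\cdot)$ in any nonzero solution. Lemma \ref{lem:systems} completes the proof.
\end{proof}

\section{The main theorem}

It remains to combine the stages.

\begin{theorem}\label{thm:cones}
For every fixed admissible $\Gamma$, we have $\log\ex(K_N)=\Theta(Na^N)$ as $N\to\infty$.
\end{theorem}

\begin{proof}
An extreme ray is determined by $a^N-1$ of the cells on which it vanishes. Hence $\log\ex(K_N)\le Na^N\log|A|$.

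For the lower bound, take $j$ from Proposition \ref{prop:rays} and an integer $\lambda$ with $2^\lambda\ge2|A|$. For large $N$ let
$$l=\Big\lfloor\frac{N-j}{\lambda+1}\Big\rfloor,\qquad k=N-j-l .$$
Then $k\ge\lambda l$, so $2^k\ge2|A|^l$. By Propositions \ref{prop:rays} and \ref{prop:faces},
$$\log\ex(K_N)\ge a^k\big(c_1\,l\,a^l-\log2\big)\ge\frac{c_1}{2}\,l\,a^{N-j},$$
which is at least a constant multiple of $Na^N$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\ge3$ there is $c_n>0$ such that for all $d\ge2$,
$$c_n\cdot d(n-1)^d\ \le\ \log V(n,d)\ \le\ \log n\cdot d(n-1)^d .$$
\end{theorem}

\begin{proof}
A vertex is determined by $D$ of its zero cells, so $V(n,d)\le n^{dD}$. For the lower bound, apply Proposition \ref{prop:reduction} with $N=\lfloor d/\delta\rfloor-1$. Then $a^N\ge(n-1)^{d-3}$, and Theorem \ref{thm:cones} gives the claim for all large $d$. Since $V(n,d)\ge2$, we can decrease $c_n$ to cover the remaining values of $d$.
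\end{proof}

A polystochastic array is determined by its entries in $[n-1]^d$, so at most $q(q+1)^D$ of these arrays have a common denominator at most $q$. It follows that for fixed $n\ge3$, all but a $o(1)$ fraction of the vertices of $\Omega_n^d$ have least common denominator larger than $e^{c_nd/2}$.

\subsection{No-signalling polytopes}

Suppose that each of $N$ parties chooses one of $m$ settings and observes one of $q$ outcomes. A {\em no-signalling box} assigns a probability distribution on joint outcomes to every choice of settings, so that for each party, the marginal distribution of the other parties does not depend on that party's setting. These boxes form the {\em no-signalling polytope}. The {\em Bell polytope} is the convex hull of the boxes in which each party's outcome is a function of its own setting. Its facets are the {\em tight Bell inequalities}.

\begin{corollary}
For fixed $m,q\ge2$, the $N$-party no-signalling polytope has $\exp\big(\Theta(N(m(q-1)+1)^N)\big)$ vertices. For $m=q=2$, the $N$-party Bell polytope has $\exp(\Theta(N3^N))$ facets.
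\end{corollary}

\begin{proof}
Let $\Gamma$ be the directed $m$-cycle with every arc replaced by $q$ parallel arcs. It is admissible, with $a=m(q-1)+1$. View an arc as a pair (setting, outcome). A function on the arcs is a circulation iff its sum over the outcomes does not depend on the setting. So $K_N$ is the cone over the no-signalling polytope, and Theorem \ref{thm:cones} applies. For $m=q=2$, Fritz \cite{Fri} proved that the vertices of the no-signalling polytope are in bijection with the facets of the Bell polytope, for every $N$.
\end{proof}

For comparison, the full-correlation inequalities of Werner and Wolf \cite{WW} and of \.Zukowski and Brukner \cite{ZB} number $2^{2^N}$.

\section{So, what is the right constant?}

We do not know. Our constant $c_n$ is extremely small, and it decays quickly with $n$. In particular, Theorem \ref{thm:main} does not narrow the gap left in \cite{LLT} for the tristochastic polytope.

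On the other side, Potapov and Taranenko \cite{PT} ask for any upper bound that improves on the Upper Bound Theorem by using the structure of $\Omega_n^d$. For small orders the standard volume argument for lattice polytopes provides one.

\begin{prop}\label{prop:ub}
For fixed $n\ge3$ and $d\to\infty$,
$$\log V(n,d)\le\frac12\Big(\log(n-1)-\frac{n-2}{n-1}\log n\Big)\cdot dD+O(D\log d).$$
\end{prop}

\begin{proof}
Let $v_1,\dots,v_{n-1}$ be the standard basis of $\R^{n-1}$, and let $v_n=-v_1-\dots-v_{n-1}$. For $x\in[n]^d$ put $v_x=v_{x_1}\otimes\dots\otimes v_{x_d}\in\Z^D$, and let $\Pi$ be the convex hull of these vectors. The arrays with zero line sums are exactly those of the form $x\mapsto\langle y,v_x\rangle$. So $\Omega_n^d$ is affinely isomorphic to the polar of $\Pi$, and $V(n,d)$ is the number of facets of $\Pi$. The pyramids over these facets with apex at the origin have disjoint interiors. Each is a lattice polytope, and so has volume at least $1/D!$. Hence $V(n,d)\le D!\cdot\vol\Pi$.

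Let $T$ be a linear map that takes $v_1,\dots,v_n$ to the vertices of a regular simplex inscribed in the unit sphere. The Gram matrix of $Tv_1,\dots,Tv_{n-1}$ has off-diagonal entries $-\frac1{n-1}$, which gives
$$(\det T)^2=\frac{n^{n-2}}{(n-1)^{n-1}},\qquad |\det T^{\otimes d}|=|\det T|^{dD/(n-1)} .$$
The convex hull of $M\ge2$ unit vectors in $\R^D$ has volume at most $(\kappa\sqrt{\log M}/D)^D$, where $\kappa$ is an absolute constant \cite{BF,CP}. We apply this to $T^{\otimes d}\Pi$, with $M=n^d$, and obtain
$$V(n,d)\le\big(\kappa\sqrt{d\log n}\big)^D\cdot|\det T|^{-dD/(n-1)} .$$
Taking logarithms gives the claim.
\end{proof}

This improves on \eqref{eq:ubt} for $3\le n\le6$. The coefficients of $d(n-1)^d$ are, approximately:
\begin{center}
\begin{tabular}{l|ccccc}
$n$ & 3 & 4 & 5 & 6 & 7\\ \hline
Upper Bound Theorem & 0.203 & 0.144 & 0.112 & 0.091 & 0.077\\
Proposition \ref{prop:ub} & 0.072 & 0.087 & 0.090 & 0.088 & 0.085
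\end{tabular}
\end{center}

We end with some questions.
\begin{itemize}
\item Does $\log V(n,d)/\big(d(n-1)^d\big)$ converge as $d\to\infty$? If so, is the limit the smaller of the two coefficients above?
\item Is the Upper Bound Theorem tight for $\Omega_n^d$ up to an absolute constant factor in the exponent, simultaneously for all $n,d\ge3$?
\item The entries of a vertex are ratios of determinants of order $D$, so denominators could be doubly exponential in $d$. Are they that large in a typical vertex?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AZ} N. Amenta and G. M. Ziegler. Deformed products and maximal shadows of polytopes. {\em Contemporary Mathematics}, 223:57--90, 1999.

\bibitem{BF} I. B\'ar\'any and Z. F\"uredi. Approximation of the sphere by polytopes having few vertices. {\em Proceedings of the American Mathematical Society}, 102:651--659, 1988.

\bibitem{Bar} A. Barvinok. A bound for the number of vertices of a polytope with applications. {\em Combinatorica}, 33:1--10, 2013.

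\bibitem{Bir} G. Birkhoff. Tres observaciones sobre el algebra lineal. {\em Univ. Nac. Tucum\'an, Ser. A}, 5:147--154, 1946.

\bibitem{CP} B. Carl and A. Pajor. Gelfand numbers of operators with values in a Hilbert space. {\em Inventiones Mathematicae}, 94:479--504, 1988.

\bibitem{DO} J. A. De Loera and S. Onn. All linear and integer programs are slim 3-way transportation programs. {\em SIAM Journal on Optimization}, 17:806--821, 2006.

\bibitem{FLM} T. Figiel, J. Lindenstrauss and V. D. Milman. The dimension of almost spherical sections of convex bodies. {\em Acta Mathematica}, 139:53--94, 1977.

\bibitem{Fri} T. Fritz. Polyhedral duality in Bell scenarios with two binary observables. {\em Journal of Mathematical Physics}, 53:072202, 2012. arXiv:1202.0141.

\bibitem{JR} W. B. Jurkat and H. J. Ryser. Extremal configurations and decomposition theorems. I. {\em Journal of Algebra}, 8:194--222, 1968.

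\bibitem{Kee} P. Keevash. The existence of designs II. arXiv:1802.05900, 2018.

\bibitem{LL} N. Linial and Z. Luria. On the vertices of the $d$-dimensional Birkhoff polytope. {\em Discrete \& Computational Geometry}, 51:161--170, 2014.

\bibitem{LLT} N. Linial, Z. Luria and M. Trakhtman. More vertices of the tristochastic polytope. arXiv:2604.09290, 2026.

\bibitem{McM} P. McMullen. The maximum numbers of faces of a convex polytope. {\em Mathematika}, 17:179--184, 1970.

\bibitem{Nie} M. A. Nielsen. Optical quantum computation using cluster states. {\em Physical Review Letters}, 93:040503, 2004.

\bibitem{PK} V. N. Potapov and D. S. Krotov. On the number of $n$-ary quasigroups of finite order. {\em Discrete Mathematics and Applications}, 21:575--585, 2011.

\bibitem{PT} V. N. Potapov and A. A. Taranenko. Asymptotic bounds on the numbers of vertices of polytopes of polystochastic matrices. arXiv:2406.14160, 2024.

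\bibitem{WW} R. F. Werner and M. M. Wolf. All-multipartite Bell-correlation inequalities for two dichotomic observables per site. {\em Physical Review A}, 64:032112, 2001.

\bibitem{ZB} M. \.Zukowski and \v C. Brukner. Bell's theorem for general $N$-qubit states. {\em Physical Review Letters}, 88:210401, 2002.

\end{thebibliography}

\end{document}
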